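# First-Order Percolation from Majority Voting without Lattice Pinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voting automata have been proposed as models of surface tension that make percolation discontinuous, as some manganites seem to require. On a lattice, however, the transition of such a rule can be lost as the sample grows. Here the unbiased majority rule is studied in continuous space, with a fixed symmetric neighborhood, in any dimension $d\ge2$. It is proved to have a first-order transition at initial metallic fraction exactly $1/2$. With probability tending to one, a large periodic sample becomes entirely metallic in finite time for $p>1/2$, and entirely insulating for $p<1/2$. The lattice annealing rule inherits this behavior in the limit of large range. For a class of finite-range voting weights, the same threshold is obtained directly in the infinite system.

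## I. Introduction

Several manganites that show coexisting metallic and insulating clusters pass from insulator to metal far more abruptly than standard percolation allows [1]. Burgy, Dagotto and Mayr [2] attributed this to surface tension, which they modeled by applying Vichniac's voting automata [3] to a random configuration of density $p$. For three rules biased toward the metal, their simulations showed the conductivity jumping from zero to saturation, near $p=1/6$, $1/3$ and $1/4$.

This raises a basic question. Does smoothing by a local symmetric vote produce such a jump at a nontrivial density *in the thermodynamic limit*? The purpose of this paper is to prove that it does once lattice pinning is removed, and to locate the transition exactly. No bias toward either phase and no preferred direction is needed.

Section II reviews the forms of voting studied so far and what is known about them. Section III defines the model and contains the results and their proofs. Their scope is discussed in Section IV, and conclusions follow in Section V.

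## II. Forms of Voting

A lattice voting rule makes a site metallic when at least $T$ sites of its neighborhood $N$ are metallic. One of the three discontinuous rules of Ref. [2], QGE2, has $T=2$ and the four nearest neighbors. Schonmann [4] proved that it saturates an $L\times L$ torus with high probability once $p\gg(\log L)^{-1/2}$, and this order is sharp [5]. Its critical density is therefore zero, and the value near $1/6$ is a finite-size effect.

Removing the bias leads to a different obstacle. Suppose $N=-N$, pick one vector from each pair $\pm y$ of nonzero vectors in $N$, and let $Z$ be the set of all subset sums of these vectors. Every $x\in Z$ has $x+y$ or $x-y$ in $Z$, for each pair. Under an unbiased majority rule, such as the annealing rule MGE5, a copy of $Z$ in either phase is thus permanent (compare Refs. [5,6]). Both phases keep a positive density for every $0<p<1$.

Rigorous discontinuous transitions are known for rules of a different kind. Toom's north-east-center majority jumps between the two pure phases at $p=1/2$ [6], but it is asymmetric and the proof uses planar topology. The spiral model has a discontinuous final density [7], produced by directed percolation. The natural symmetric candidate is zero-temperature Glauber dynamics. It is known to select the majority for $p$ near 1 [8], with a threshold tending to $1/2$ as $d\to\infty$ [9]. Selection from an arbitrarily weak bias on $\mathbb Z^2$ remains open [10].

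The remaining option is to vote in continuous space [11,12]. Smooth interfaces then move by curvature on large scales [13], as surface tension requires. Those results describe given interfaces over finite macroscopic times, and do not determine the final state of a random mixture. That is the problem treated below.

## III. First-Order Percolation

### A. Model and results

Let $d\ge2$. The voting weight $K$ is a probability density on $\mathbb R^d$, invariant under the symmetries of the cube. The set $U=\{K>0\}$ is assumed open and convex, and either bounded or equal to $\mathbb R^d$. Examples are the uniform density on a ball or a cube, and the Gaussian.

A *state* is a measurable function $s$ with values in $[-1,1]$, where $+1$ is metal and $-1$ is insulator. Its *vote* is the continuous function $v=K*s$. An *evolution* is a sequence of states with

$$s_{t+1}=\operatorname{sgn}v_t\quad\text{a.e. on }\{v_t\ne0\}.\tag{1}$$

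Initially each unit cell $z$ has a constant value $\omega_z=\pm1$, independently, with probability $p$ for $+1$.

A *scheme* assigns an evolution to each $\omega$, in a way that preserves order and commutes with sign reversal, integer translations and the symmetries of the cube. The *standard scheme* keeps the current value at ties, so its states take only the values $\pm1$. Intermediate values are allowed only to accommodate limits. We say that $\omega$ *saturates* if $s_t\equiv1$ from some finite time on, and *dies* if $s_t\equiv-1$ from some finite time on.

**Theorem 1.** *There are $c,C>0$, depending only on $K$, such that for every scheme on the torus of integer side $L\ge2$,*

$$\mathbb P_p(\omega\text{ saturates})\ge1-CL^{-c(p-1/2)}\qquad(p>1/2).\tag{2}$$

*The mirror statement holds for $p<1/2$. If $U=\mathbb R^d$, then for any two distinct configurations $\omega\le\omega'$, either $\omega$ dies or $\omega'$ saturates.*

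The final conductivity thus jumps from zero to that of the pure metal, within a window of width $O(1/\log L)$. The last assertion describes an avalanche. If cells are made metallic one at a time, in any order, at most one configuration in the sequence fails to reach a pure phase.

**Corollary.** *On the lattice torus of side $nL$, apply majority voting over the $(2n+1)^d$ Moore neighborhood, starting from independent blocks of side $n$. For $p>1/2$, the lower limit as $n\to\infty$ of the saturation probability obeys (2).*

For $d=2$ and $n=1$ this rule is MGE5. The next result takes the infinite-volume limit before the long-time limit.

**Theorem 2.** *Suppose also that $U$ is bounded, $K$ is Lipschitz, and $\hat K\ge0$. For the standard scheme on $\mathbb R^d$ and $p>1/2$, any bounded region is entirely metallic at time $t$ with probability tending to 1 as $t\to\infty$. For $p<1/2$ the same holds for the insulator.*

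An example is $K(x)=\prod_i(1-|x_i|)_+$, which averages twice over a cube before voting.

Some notation is needed. Fix $r>0$ with $\bar B(0,4r)\subset U$, and let $\ell=\operatorname{diam}U$. For a state $s$ put

$$M=\operatorname{supp}(1+s),\qquad I=\operatorname{supp}(1-s),\qquad S=M\cap I .$$

Off the *interface* $S$, the state is locally constant and equal to $\pm1$. By (1),

$$v_t\ge0\text{ on }M_{t+1},\qquad v_t\le0\text{ on }I_{t+1}.\tag{3}$$

States carry the weak-\* topology, which is compact and metrizable. If $s^k\to s$, the votes converge locally uniformly, so limits of evolutions are evolutions. Moreover, each point of $M$ is a limit of points of $M^k$, and likewise for $I$. The same then holds for $S$, since a ball meeting both $M^k$ and $I^k$ meets $S^k$.

### B. Two geometric facts

The *gap* between states $s$ and $s'$ is $\operatorname{dist}(M,I')$. The first lemma is a form of the sliding method [14].

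**Lemma 1.** *Suppose the gap is at least $g>0$ and $v(x)\ge0\ge v'(x+h)$, where $|h|\le g$. Then $|h|=g$, and*

$$s(z)=s'(z+h)=-\operatorname{sgn}\big((z-x)\cdot h\big)\quad\text{for a.e. }z\in x+U.\tag{4}$$

*Proof.* The gap gives $s(\cdot-h')\le s'$ for $|h'|<g$, and hence for $|h'|\le g$ by continuity of translations. Therefore

$$0\ge v'(x+h)-v(x)=\int K(x-z)\,[s'(z+h)-s(z)]\,dz\ge0 .$$

So $v(x)=0$, and $s'(z+h)=s(z)$ on $x+U$. It follows that $s(z+u)\le s(z)$ for a.e. $z\in x+U$ whenever $|u-h|\le g$.

If $|h|<g$, every small $u$ is allowed. Then $s$ is constant on $x+U$, and the constant is 0. This puts $x$ in $M$ and $x+h$ in $I'$, violating the gap.

Thus $|h|=g$, and $u$ can be a small multiple of any vector with $u\cdot h>0$. On the convex set $x+U$, the state is then a nonincreasing function of $z\cdot h$. If it took values in $(-1,1)$ on a slab, a point $z$ inside that slab would have $z\in M$ and $z+(1-\epsilon)h\in I'$, again violating the gap. So $s=\pm1$, and $v(x)=0$ places the jump at $x$. ∎

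Together with (3), this shows that *a positive gap between two evolutions never decreases.*

The second lemma says that an interface cannot have an exposed tip.

**Lemma 2.** *For every $\rho_0$ there is $\eta>0$ with the following property. If $v(x)=0$ and $S\cap(x+U)\subset\bar B(z,\rho)$, with $0\le\rho\le\rho_0$, then $|x-z|\le\rho-\eta$.*

*Proof.* Fix $0<\eta'<r/4$ with $4\rho_0\eta'+\eta'^2<r^2/4$, and let $0<\eta\le\eta'$. Suppose $x-z=De$ with $|e|=1$, $D\ge0$ and $D>\rho-\eta$. Put

$$W=\{u\in U:u\cdot e>\eta\}\cup\{u:r/2<|u|<r,\ u\cdot e>-\eta'\}.$$

For $u$ in the first set, $|x+u-z|>\rho$. For $u$ in the second, $|x+u-z|^2\ge(D-\eta')^2-\eta'^2+r^2/4>\rho^2$. So $x+W$ misses $S$.

Since $d\ge2$, the set $W$ is connected, and $s$ is a constant $\pm1$ on $x+W$. For small $\eta$ the $K$-mass of $W$ exceeds $1/2$, uniformly in $e$. This contradicts $v(x)=0$. ∎

### C. Finite samples

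Call two evolutions *separated* if their gap is positive at some time. A state has a *flat wall* with unit normal $n$ if, for some $x$, it equals $-\operatorname{sgn}((z-x)\cdot n)$ on the whole slab $|(z-x)\cdot n|<r$.

**Lemma 3.** *Let $s,s'$ be separated evolutions on the torus. If $s$ does not die and $s'$ does not saturate, then $U$ is bounded and every limit point of $s_t$ has a flat wall.*

*Proof.* The gap is eventually nondecreasing and is bounded by the diameter of the torus, so it tends to some $g>0$. Take any times $t_k\to\infty$ along which $s$ converges. After extraction, $(s_{t_k+j},s'_{t_k+j})\to(\bar s_j,\bar s'_j)$ for all $j\ge0$. The limits are evolutions with gap at least $g$.

Call $(x,h)$ a *contact at time $j$* if $|h|=g$ and $\bar v_j(x)\ge0\ge\bar v'_j(x+h)$. Contacts exist at every time $j$: take closest points of $M_{t_k+j+1}$ and $I'_{t_k+j+1}$, apply (3), and pass to the limit. At a contact, (4) holds. A periodic state is not a half-space, so $U$ is bounded.

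By (4), every $z\in x+(U\cap h^\perp)$ has $z\in\bar M_j$ and $z+h\in\bar I'_j$. By (3), $(z,h)$ is then a contact at time $j-1$. Iterating, $(z,h)$ is a contact at time 0 for all $z\in x+j(U\cap h^\perp)$. Thus $\bar s_0$ agrees with a flat wall over a disc of radius at least $jr$. Let $j\to\infty$, using compactness of the torus and of the sphere. ∎

For bounded $U$, separation is supplied by a slight increase of density.

**Lemma 4.** *Let $U$ be bounded. Obtain $\omega'$ from any given $\omega$ by making each insulating cell metallic independently with probability at least $\epsilon$. The two evolutions are separated except with probability at most $CL^d(1-\epsilon^{2^d})^{\lfloor cL\rfloor}$.*

*Proof.* Let $Z_t=M_t\cap I'_t$, a subset of $S_t$. The gap is positive exactly when $Z_t$ is empty. If $x\in Z_{t+1}$, then (3) and $s_t\le s'_t$ give $v_t(x)=v'_t(x)=0$. So $s_t=s'_t$ on $x+U$, and

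$$x\in Z_{t+1}\ \Longrightarrow\ S_t\cap(x+U)\subset Z_t.\tag{5}$$

For $x\in S_t$, define its ancestry by $X_t=\{x\}$ and $X_j=S_j\cap(X_{j+1}+U)$. These sets depend only on $\omega$. By (5), $x\in Z_t$ implies $X_0\subset Z_0$.

Put $k=\lfloor cL\rfloor$ and $\rho_0=k(\sqrt d+\ell)$, with $c$ so small that $2\rho_0+2\ell<L$. We may assume $k\ge1$. Take $\eta$ from Lemma 2 and fix $t>\rho_0/\eta$. We claim that $X_0$ contains $k$ points at mutual distances greater than $\sqrt d$.

Otherwise $X_0$ is covered by fewer than $k$ closed balls of radius $\sqrt d$. Repeatedly replace two balls at distance at most $\ell$ by the smallest ball containing both. This ends with balls $\bar B(z_i,\rho_i)$, $\rho_i\le\rho_0$, that are more than $\ell$ from each other and from their own periodic copies. Each set $y+U$ meets at most one of them. Since $v_j=0$ on $X_{j+1}$, Lemma 2 gives by induction

$$X_j\subset\bigcup_i\bar B(z_i,\rho_i-j\eta).$$

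Hence $X_t$ is empty, a contradiction that proves the claim.

Each of the $k$ points touches at most $2^d$ cells, and no cell touches two of them. A point lies in $Z_0$ only if one of its cells remains insulating in $\omega'$. Therefore

$$\mathbb P(x\in Z_t)\le(1-\epsilon^{2^d})^k .$$

It remains to reduce to finitely many $x$. Choose $\lambda>0$ so that $(1-\lambda)U$ has $K$-mass greater than $1/2$. Choose, from $\omega$ alone, a $\lambda r$-net of $S_t$ with at most $CL^d$ points. If $y\in Z_{t+1}$, then $v_t(y)=0$, so $S_t$ meets $y+(1-\lambda)U$. Some net point therefore lies in $y+U$, and by (5) it lies in $Z_t$. A union bound over the net finishes the proof. ∎

We use the Friedgut–Kalai theorem [15]. If an increasing event on $m$ independent bits is invariant under a transitive permutation group and has probability greater than $\delta$ at $p$, then it has probability greater than $1-\delta$ at $p+c_1\log(1/2\delta)/\log m$. Here $c_1$ is an absolute constant. For an increasing, translation-invariant event $A$ on the torus, this gives

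$$\mathbb P_p(A)\ge a\ \Longrightarrow\ \mathbb P_{p+\epsilon}(A)\ge1-a^{-1}L^{-c\epsilon}.\tag{6}$$

*Proof of Theorem 1.* First let $U=\mathbb R^d$. For distinct $\omega\le\omega'$ we have $v_0<v'_0$ everywhere, so the evolutions are separated at time 1 by (3). Lemma 3 proves the last assertion of the theorem. The configurations that neither die nor saturate therefore form an antichain. By Sperner's theorem, their probability at $p=1/2$ is at most $L^{-d/2}$. By symmetry, saturation has probability at least $1/4$ there, and (6) gives (2).

Now let $U$ be bounded. Put $\epsilon=(p-1/2)/3$, and couple configurations $\omega^0\le\omega^1\le\omega^2\le\omega^3$ of densities $p_i=1/2+i\epsilon$ as in Lemma 4. We may assume that $L$ is large and $\epsilon\ge1/\log L$, since otherwise (2) is trivial for large $C$. Consecutive configurations are then separated except with probability $C/L$.

Choose one sequence of times along which $s_t(\omega)$ converges for all of the finitely many $\omega$, and call the limit $s_\infty(\omega)$. This map preserves order and has the symmetries of the scheme.

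No line through the origin is fixed by all symmetries of the cube. By compactness, these lines can be covered by finitely many sets $\Gamma$, say $m$ of them, each disjoint from its image $\gamma\Gamma$ under some symmetry $\gamma$. Let $A_\Gamma$ be the event that $s_\infty=1$ on some slab of width $r$ with normal in $\Gamma$. It is increasing and translation invariant.

With probability at least $1/2-C/L$, the configuration $\omega^0$ does not die and is separated from $\omega^1$. By Lemma 3, either $\omega^1$ saturates or $s_\infty(\omega^0)$ has a flat wall. In both cases $\omega^1$ lies in some $A_\Gamma$. So $\mathbb P_{p_1}(A_\Gamma)\ge1/(4m)$ for some $\Gamma$. By (6) and symmetry,

$$\mathbb P_{p_2}(A_\Gamma\cap A_{\gamma\Gamma})\ge1-8mL^{-c\epsilon}.$$

On this event $\omega^2$ does not die, and $s_\infty(\omega^2)$ contains two nonparallel metallic slabs. It has no flat wall, because the insulating side of a wall would cross one of these slabs. If $\omega^2$ and $\omega^3$ are separated, Lemma 3 forces $\omega^3$ to saturate. This proves (2), and sign reversal gives the mirror statement. ∎

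*Proof of the Corollary.* Regard lattice sites as cubes of side $1/n$, and let $K$ be uniform on $(-1,1)^d$. The lattice vote differs from $K*s$ by $O(1/n)$, uniformly. From any sequence $n\to\infty$, extract a subsequence along which the states converge for all $t$ and $\omega$. The limit is a scheme, so it obeys (2). If it has $s_t\equiv1$, the lattice votes at time $t$ tend uniformly to 1, and the lattice saturates for large $n$. ∎

### D. Absence of localized defects

Assume from now on the hypotheses of Theorem 2. An *equilibrium* is a state with $sv=|v|$ a.e. The next proposition says that a typical equilibrium cannot be changed on a finite volume. Its proof adapts the stability argument of Sternberg and Zumbrun [16]; see Ref. [17] for nonlocal perimeters.

**Proposition.** *Let $\nu$ be a $\mathbb Z^d$-invariant probability law on equilibria. Let $s\le s'$ be random equilibria whose laws are absolutely continuous with respect to $\nu$. If $\int(s'-s)<\infty$ almost surely, then $s=s'$ almost surely.*

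*Proof.* **Step 1: sheets.** In an equilibrium, $v=0$ on $S$. Split $S$ into *sheets*, two points belonging to the same sheet when a chain in $S$ with steps in $U$ joins them. Sheets are closed and more than $4r$ apart, so a cell meets a bounded number of them. For a sheet $\Lambda$, the set $\Lambda+U$ meets no other sheet. Every sheet is unbounded, since otherwise its point farthest from the origin would violate Lemma 2.

Put $w=v'-v\ge0$ and $\Omega=\{w>0\}$. Suppose $x\in S\cap\Omega$. Then $v'(x)>0$, so $s'=1$ near $x$. Since $x\in I$, it lies in the support of $s'-s$, and hence $x+U\subset\Omega$. Thus any sheet $\Lambda$ that meets $\Omega$ satisfies $\Lambda+U\subset\Omega$. The same holds for sheets of $s'$.

**Step 2: recurrence.** For $\nu$-a.e. $s$ and every sheet $\Lambda$, there are $z_k\in\mathbb Z^d$ with $|z_k|\to\infty$ such that $s(\cdot+z_k)\to s$ and each point of $\Lambda$ is a limit of points of $\Lambda-z_k$.

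To see this, fix an open ball $B$ of radius $r$ with rational center, and a set $O$ from a countable base of the topology. Call $z\in\mathbb Z^d$ a *mark* of $\Lambda$ if $s(\cdot+z)\in O$ and $B+z$ meets $\Lambda$. If a sheet has a finite, nonzero number of marks, let each cell meeting it divide a unit mass equally among them. Each cell sends a bounded mass, while such a mark receives an infinite mass. By invariance, the expected masses sent and received are equal [18]. So almost surely no such sheet exists.

Now choose $B$ meeting $\Lambda$, and let $O$ shrink to $s$. The origin is always a mark, so there are infinitely many marks. This yields $z_k$ with $s(\cdot+z_k)\to s$ and with $\Lambda-z_k$ meeting $B$. Every point of $S$ is a limit of points of $S-z_k$. For a point of $\Lambda\cap B$, the approximating points lie in $\Lambda-z_k$. This property propagates along chains, because $U$ is open.

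**Step 3: stability.** On $\Omega$ define

$$a=\frac{2}{w}\,\mathbf 1_{\{v<0<v'\}},\qquad\theta=\max\Big(-1,\min\Big(1,\frac{v+v'}{w}\Big)\Big),$$

and put $a=0$ elsewhere. On $\Omega$ we have $s\le\theta\le s'$ and

$$\nabla\theta=a\,\big(\nabla v-(v/w)\nabla w\big),\tag{7}$$

with $|v/w|\le1$ where $a\ne0$. Since $aw\le s'-s$, we also have $K*(aw)\le w$. Combine this with

$$2\phi(x)\phi(y)\le\phi(x)^2\frac{w(y)}{w(x)}+\phi(y)^2\frac{w(x)}{w(y)}.$$

For bounded $\phi$ with compact support in $\Omega$, the result is

$$\iint K(x-y)\,\phi(x)\phi(y)\,a(x)a(y)\,dx\,dy\le\int\phi^2a\,dx.\tag{8}$$

Let $\kappa=\min_{|x|\le2r}K(x)>0$. Taking for $\phi$ the indicator of a closed ball $B\subset\Omega$ of radius at most $r$ gives $\int_Ba\le1/\kappa$.

Let $\Lambda$ be a sheet of $s$ inside $\Omega$, and translate everything by the vectors $z_k$ of Step 2. By Step 1, every compact subset of $\Lambda+U$ lies in $\Omega-z_k$ for large $k$. Since $s'-s$ is integrable, the translates of $s$, $s'$ and $\theta$ all tend to $s$ there. Since $\nabla K\in L^1$, the translates of $\nabla v$ and $\nabla w$ tend locally uniformly to $\nabla v$ and 0.

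Along a subsequence, the translates of $a\,dx$ converge vaguely on $\Lambda+U$ to a measure $\alpha$. In the limit, (7) becomes $\nabla s=(\nabla v)\,\alpha$, and (8) holds with $\alpha$ in place of $a\,dx$. The latter follows first for continuous $\phi$, and then for bounded Borel $\phi$ by approximation. In particular,

$$|\nabla s|(B(x,r))\le\|\nabla K\|_1/\kappa\qquad(x\in\Lambda).\tag{9}$$

For a vector $e$, let $\mu=(\partial_ev)\,\alpha$. This is the part of $\partial_es$ carried by $\Lambda$. For $x\in\Lambda$,

$$\partial_ev(x)=\int K(x-y)\,d\mu(y).$$

Indeed, one can integrate by parts with $(K-\delta)_+$, which has compact support in $U$, and let $\delta\to0$.

Apply the limit of (8) to $\phi=|\partial_ev|\,\mathbf 1_{\Lambda\cap Q}$, where $Q$ is a cube made of cells. With $K$ standing for $K(x-y)$, we obtain

$$\int_Q\!\int_QK\,d|\mu|\,d|\mu|\le\int_Q\partial_ev\,d\mu=\int_Q\!\int_{\mathbb R^d}K\,d\mu\,d\mu .$$

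Splitting $\mu$ into its positive and negative parts gives

$$4\int_Q\!\int_QK\,d\mu^+d\mu^-\le\int_Q\!\int_{Q^c}K\,d|\mu|\,d|\mu|.\tag{10}$$

Call a sheet *stable* if it satisfies (9), and (10) for all such $Q$ and all rational $e$. This is a measurable, translation-covariant property of $s$ alone. We have shown that every sheet of $s$ in $\Omega$ is stable. By sign reversal, so is every sheet of $s'$ in $\Omega$.

**Step 4: flatness.** Sum (10) over all stable sheets, with $Q$ of side $n$, and average over $\nu$. By (9), the right side is $O(n^{d-1})$. By invariance, the left side is at least $(n-C)^d$ times the expected contribution of one cell. That contribution must therefore vanish.

Hence, almost surely, on each ball $B(x,r)$ centered on a stable sheet, $\partial_es$ has a single sign for every rational $e$. Any two distinct unit vectors have scalar products of opposite signs with some rational $e$. So $\nabla s$ has a single direction on that ball, and $s$ depends there on only one linear coordinate.

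Moving from ball to ball, each point of $\Omega\cap\operatorname{supp}\nabla s$ lies on a complete hyperplane contained in this set, along which $\nabla s$ is normal. The same holds for $s'$. Two distinct hyperplanes of one state cannot meet, since the direction of the gradient is locally unique. A hyperplane of $s$ cannot meet one of $s'$, since $v=v'=0$ is impossible in $\Omega$. All these hyperplanes are therefore parallel.

As $d\ge2$, there is a vector $e\ne0$ parallel to all of them. Then $\partial_e(s'-s)=0$ on $\Omega$. Since $\operatorname{supp}(s'-s)\subset\Omega$, this holds everywhere. An integrable function that is constant in one direction vanishes. ∎

### E. The infinite system

*Proof of Theorem 2.* Let $\langle\cdot\rangle$ denote the expectation of the average over a cell. We use the usual Lyapunov function of threshold dynamics [19]. With $\delta_t=s_{t+1}-s_t$,

$$\langle s_{t+1}v_{t+1}\rangle-\langle s_tv_t\rangle=2\langle\delta_tv_t\rangle+\langle\delta_t\,K*\delta_t\rangle\ge2D_t(p),$$

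where $D_t(p)=\langle|v_t|-s_tv_t\rangle\ge0$. Here the symmetry of $K$ and $\hat K\ge0$ are applied on large cubes, whose boundary terms are negligible. Since $|\langle s_tv_t\rangle|\le1$, we get $D_t(p)\to0$ for every $p$, and so $\int_0^1D_t\,dp\to0$.

Each $s_t(x)$ is an odd increasing Boolean function of finitely many cells. Its probability $q(p)$ of being $+1$ satisfies $q(1/2)=1/2$ and the Moore–Shannon inequality $q'\ge q(1-q)/[p(1-p)]$ [20]. Hence $q(p)\ge p$ for $p\ge1/2$, and

$$\mathbb E_pv_t(x)\ge2p-1.\tag{11}$$

We claim that $\sup_x\mathbb P_p(v_t(x)\le0)\to0$ for $p>1/2$. Suppose this fails at some $p_1\in(1/2,1)$. There are then $t_n\to\infty$ and points $x_n$ in the unit cell such that $f_n=v_{t_n}(x_n)$ has $\mathbb P_{p_1}(f_n\le0)\ge\delta>0$. Fix $p_0\in(1/2,p_1)$. By monotonicity and (11),

$$\operatorname{Var}_pf_n\ge\delta(2p_0-1)^2\qquad(p_0\le p\le p_1).\tag{12}$$

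Let $\Delta_z$ denote the change caused by switching cell $z$ from $-1$ to $+1$. Russo's formula and translation invariance give

$$\frac d{dp}\mathbb E_pf_n=\sum_z\mathbb E_p\Delta_zf_n,\qquad\frac d{dp}\langle s_{t_n}\rangle=\mathbb E_p\int_{\mathbb R^d}\Delta_0s_{t_n}.$$

Both derivatives are nonnegative and have integral at most 2. We can therefore choose $\tilde p_n\in[p_0,p_1]$ at which both are bounded uniformly in $n$ and $D_{t_n}(\tilde p_n)\to0$.

Talagrand's inequality [21] states that, uniformly for $p\in[p_0,p_1]$,

$$\operatorname{Var}f\le C\sum_z\frac{\|\Delta_zf\|_2^2}{1+\log(\|\Delta_zf\|_2/\|\Delta_zf\|_1)} .$$

Apply it to $f_n$ at $\tilde p_n$, and put $b_z=\mathbb E\Delta_zf_n$. Since $0\le\Delta_zf_n\le2$, each term with $b_z\le1/2$ is at most $Cb_z/\log(1/b_z)$. This is seen by treating separately the cases $\|\Delta_zf_n\|_2^2\le b_z^{3/2}$ and $\|\Delta_zf_n\|_2^2>b_z^{3/2}$. As $\sum_zb_z$ is bounded, (12) yields cells $z_n$ with $b_{z_n}\ge c>0$.

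Let $\zeta_n\le\zeta'_n$ be the states at time $t_n$ when cell $z_n$ is set to $-1$ and $+1$, respectively. Then

$$\mathbb E\,[K*(\zeta'_n-\zeta_n)](x_n)\ge c,\qquad\mathbb E\int(\zeta'_n-\zeta_n)\le C.\tag{13}$$

The law of each is at most $(1-p_1)^{-1}$ times the invariant law $\nu_n$ of $s_{t_n}$.

Pass to a subsequence along which $x_n$, $\nu_n$ and the joint law of $(\zeta_n,\zeta'_n)$ converge. The integral of $|v|-sv$ over a cell is a continuous function of $s$, and its mean tends to zero. So the limit $\nu$ is carried by equilibria. The domination of the laws and both bounds in (13) survive the limit, the second by lower semicontinuity. The limiting pair thus satisfies the hypotheses of the Proposition but is not almost surely equal. This contradiction proves the claim.

It follows that $\sup_x\mathbb P_p(s_t(x)=-1)\to0$, so $v_t(x)\to1$ in mean. The votes are uniformly Lipschitz, so the convergence is uniform on bounded sets, in probability. One more step of (1) makes such a set entirely metallic. Sign reversal covers $p<1/2$. ∎

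## IV. Discussion

The mechanism differs from nucleation. A biased lattice rule relies on a rare droplet, which a large enough sample always contains. Here neither phase is favored. Instead, two evolutions at slightly different densities develop a gap that cannot shrink. Unless one of them reaches a pure phase, their interfaces must become flat, and symmetry rules out flat walls away from $p=1/2$. For $U=\mathbb R^d$, this dichotomy is in the spirit of Hirsch's theory of strongly monotone systems [22]. For finite range, strong monotonicity fails and Lemma 4 takes its place. No energy function enters Theorem 1.

In the infinite system, suppose both phases have positive conductivity, as in the resistivity curves of Ref. [2]. The effective conductivity lies between the harmonic and arithmetic means of the local one. By Theorem 2, it tends to the metallic value for $p>1/2$ and to the insulating value for $p<1/2$.

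The results have definite limits. Theorem 1 gives no bound on the saturation time. Theorem 2 proves convergence in probability, not almost sure fixation, and its hypotheses exclude uniform weights. The order of limits in the Corollary is essential, because at fixed lattice range the permanent islands of Section II eventually appear. Nothing is proved here about quenched disorder, Glauber dynamics, or the infinite-volume behavior of the other two discontinuous rules of Ref. [2].

## V. Conclusions

In summary, unbiased majority voting in continuous space has a first-order percolative transition at $p_c=1/2$ in every dimension $d\ge2$. The jump is between two pure phases, occurs with interactions of finite range, and persists in the thermodynamic limit. This establishes, in a symmetric voting model, the proposal of Ref. [2] that surface tension alone can make percolation discontinuous at a nontrivial density.

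## References

1. M. Uehara, S. Mori, C. H. Chen and S.-W. Cheong, Nature **399**, 560 (1999); E. Saitoh, Y. Tomioka, T. Kimura and Y. Tokura, J. Phys. Soc. Jpn. **69**, 2403 (2000).
2. J. Burgy, E. Dagotto and M. Mayr, *Study of Percolative Transitions with First-Order Characteristics in the Context of CMR Manganites*, arXiv preprint (2002).
3. G. Y. Vichniac, Physica D **10**, 96 (1984).
4. R. H. Schonmann, Physica A **167**, 619 (1990).
5. B. Gärtner and A. N. Zehmakan, arXiv:1711.10920.
6. A. Bušić, N. Fatès, J. Mairesse and I. Marcovici, Electron. J. Probab. **18**, no. 51 (2013).
7. C. Toninelli and G. Biroli, arXiv:0709.0378.
8. L. R. Fontes, R. H. Schonmann and V. Sidoravicius, Commun. Math. Phys. **228**, 495 (2002).
9. R. Morris, arXiv:0809.0353.
10. R. Gheissari and A. Sly, arXiv:2605.08052.
11. B. Merriman, J. K. Bence and S. J. Osher, J. Comput. Phys. **112**, 334 (1994).
12. J. Gravner and D. Griffeath, Trans. Amer. Math. Soc. **340**, 837 (1993).
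13. H. Ishii, G. E. Pires and P. E. Souganidis, J. Math. Soc. Japan **51**, 267 (1999).
14. H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. **22**, 1 (1991).
15. E. Friedgut and G. Kalai, Proc. Amer. Math. Soc. **124**, 2993 (1996).
16. P. Sternberg and K. Zumbrun, J. Reine Angew. Math. **503**, 63 (1998).
17. E. Cinti, J. Serra and E. Valdinoci, arXiv:1602.00540.
18. R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Ch. 8.
19. E. Goles and J. Olivos, Discrete Math. **30**, 187 (1980); S. Esedoḡlu and F. Otto, Commun. Pure Appl. Math. **68**, 808 (2015).
20. E. F. Moore and C. E. Shannon, J. Franklin Inst. **262**, 191 (1956).
21. M. Talagrand, Ann. Probab. **22**, 1576 (1994).
22. M. W. Hirsch, J. Reine Angew. Math. **383**, 1 (1988).
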